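\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\title{Matchings in 1-planar graphs of given minimum degree and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nishizeki and Baybars determined how large a matching a planar graph must have, in terms of its minimum degree and its connectivity. For 1-planar graphs, tight bounds in terms of the minimum degree alone are known, but for minimum degree 5, 6 and 7 the examples that attain them have a cutvertex. We find the tight bound for each of these minimum degrees and each connectivity 3, 4 and 5. For example, large 3-connected 1-planar graphs have matchings of size $\frac{13n+36}{31}$, $\frac{13n+32}{29}$ and $\frac{67n+144}{139}$ if the minimum degree is 5, 6 and 7, respectively. We also show that 2-connectivity gives no improvement.
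\end{abstract}

\section{Introduction}

A classical question about a class of graphs is how large a matching its members are guaranteed to have. For planar graphs, Nishizeki and Baybars \cite{NB} answered it in terms of two parameters, the minimum degree $\delta$ and the connectivity $\kappa$. Kobourov, Liotta and Montecchiani \cite{KLM} asked for analogous results for 1-planar graphs, which are the graphs that have a drawing with at most one crossing on each edge.

The role of the first parameter is now understood. A simple 1-planar graph has $\delta\le7$. For large $n$, Biedl and Wittnebel \cite{BW} proved the tight bounds $\frac{n+12}{7}$, $\frac{n+4}{3}$ and $\frac{2n+3}{5}$ for $\delta=3,4,5$. Huang, Ouyang and Dong \cite{HOD} added $\frac{3n+4}{7}$ for $\delta=6$, and Chen and Li \cite{CL} added $\frac{11n+12}{23}$ for $\delta=7$. For $\delta=3,4$ the extremal graphs are $\delta$-connected. For $\delta\ge5$ they consist of many blocks glued at one vertex, and the effect of higher connectivity is raised as a problem in \cite{BW}. It is known that 5-connected 1-planar graphs need not have a matching of size $\lfloor n/2\rfloor$ \cite{BieHam,FHM}. Better lower bounds have been obtained under further assumptions on the drawing \cite{BW2,FHM,ZHO}. We make no such assumptions and prove the following.

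\begin{theorem}\label{thm:main}
Let $G$ be a simple $\kappa$-connected 1-planar graph with $n$ vertices and minimum degree at least $\delta$. Then $G$ has a matching of size at least $\min\{\lfloor n/2\rfloor,f\}$, where $f$ is as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc||c}
 &\kappa=3&\kappa=4&\kappa=5&\text{bound in \cite{BW,HOD,CL}}\\\hline
\delta=5&\frac{13n+36}{31}&\frac{3n+8}{7}&\frac{3n+8}{7}&\frac{2n+3}{5}\\
\delta=6&\frac{13n+32}{29}&\frac{7n+16}{15}&\frac{19n+40}{39}&\frac{3n+4}{7}\\
\delta=7&\frac{67n+144}{139}&\frac{23n+48}{47}&\frac{47n+96}{95}&\frac{11n+12}{23}
\end{array}
\]
\end{theorem}

Each of these bounds, including its additive constant, is attained by arbitrarily large graphs. We also show that the bounds in the last column, rounded up, are attained by 2-connected graphs. This settles every minimum degree $\delta\ge3$ for every connectivity up to 5.

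As in \cite{NB,BW}, we use the Tutte-Berge formula, and as in \cite{BW} we count with a charging scheme. Two further ingredients are needed. Large components can no longer be discarded, and they cannot be contracted since they may cross each other, so we charge to parts of components. We also need to know that a part with few attachments has many vertices, which we derive from an isoperimetric inequality for surfaces.

\paragraph{Preliminaries}
We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$, and $\odd(G\setminus S)$ for the number of components of odd size in $G\setminus S$.

\begin{theorem}[Tutte-Berge \cite{Berge}]\label{thm:TB}
A maximum matching of $G$ leaves exactly $\max_{S}\,(\odd(G\setminus S)-|S|)$ vertices unmatched.
\end{theorem}

Every entry of Theorem~\ref{thm:main} has the form $f=\frac{(4-\nu)n+8}{8-\nu}$. The values of $\nu$ are listed below, together with a number $N_\delta$ that is used later.
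\[
\begin{array}{c|ccc|c}
\nu&\kappa=3&\kappa=4&\kappa=5&N_\delta\\\hline
\delta=5&10/9&1&1&6\\
\delta=6&3/4&1/2&1/5&8\\
\delta=7&5/18&1/6&1/12&24
\end{array}
\]
So there is a matching of size at least $f$ if and only if a maximizing set $S$ satisfies
\begin{equation}\label{eq:goal}
(8-\nu)\bigl(\odd(G\setminus S)-|S|\bigr)\le \nu n-16 .
\end{equation}

\paragraph{Drawings and tilings}
Drawings are on the sphere, and as usual we may assume that two crossing edges have four distinct ends. A \emph{tiling} is a connected plane multigraph whose faces have length 3 or 4. The faces are called \emph{tiles}, and more specifically \emph{triangles} and \emph{squares}. A \emph{tiled disc} is a subdivision of a closed disc into such tiles; loops and multiple edges are allowed. The \emph{weight} of a vertex is its number of corners in triangles plus twice its number of corners in squares.

For a tiling $P$, let $P^\times$ be the 1-planar graph obtained by adding both diagonals to every square. The degree of a vertex in $P^\times$ is its weight in $P$. We use the following standard fact.

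\begin{observation}\label{obs:cut}
If $P$ is a 2-connected tiling, then every vertex cut $X$ of $P^\times$ contains a cycle of $P$ that has vertices on both sides.
\end{observation}
\begin{proof}
Let $A$ be a component of $P^\times\setminus X$, and take the union of all tiles with a corner in $A$. It contains $A$ in its interior and misses all other components. Its boundary consists of edges with both ends in $X$, and it contains the required cycle.
\end{proof}

\section{Connected 1-planar graphs with small matchings}\label{sec:examples}

We first build graphs with a large independent set $T$, and then replace the vertices of $T$ by odd subgraphs. The \emph{pattern} of a vertex is the cyclic list of its edges, with 0 for an uncrossed and 1 for a crossed edge.

\begin{lemma}\label{lem:base}
For each of the following types there are arbitrarily large simple $\kappa$-connected 1-planar graphs with vertex partition $S\cup T$, where $T$ is independent, $g|T|=8|S|-16$, and all vertices of $T$ have the given pattern.
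\[
\begin{array}{c|cccc}
\text{type}&A&B&C&D\\\hline
\kappa&3&3&4&5\\
\text{pattern}&011&001&0101&01011\\
g&4/3&2&4&6
\end{array}
\]
In types $A,B,C$, every vertex of $S$ has degree at least 7. In type $D$, every vertex of $S$ has an uncrossed edge to $T$.
\end{lemma}
\begin{proof}
Type $A$ is the construction of \cite{BW} for minimum degree 3. Take a simple triangulation on $S$. In each face place one new vertex near each corner, and join it to all three corners. For type $B$, keep only two of the three vertices in each face. The claims are immediate.

Types $C$ and $D$ come from a tiling $P$ on $S$ whose tiles are partitioned into \emph{strips}. A strip is a cyclic sequence of tiles in which consecutive tiles share an edge, called a \emph{rung}, and the two rungs of a square are opposite. Subdivide each rung by a vertex of $T$, and join this vertex to the remaining corners of its two tiles. This creates one crossing in each triangle and two in each square, and no edge is crossed twice.

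For type $C$, let $P$ be the bipyramid over a cycle of length at least 7, with one strip around each pole. Then $|T|=2|S|-4$, and $P^\times=P$ is 4-connected.

For type $D$, take 6-cycles as \emph{levels} $0,\dots,h$, where $h\ge4$. Join a level $a_0\dots a_5$ to the next level $b_0\dots b_5$ by the rungs $a_0b_0,a_0b_1,a_1b_2,a_2b_2$ and their shifts by 3. This gives a strip of eight tiles, alternately triangles and squares. Close the cylinder by folding its two ends onto paths: identify $a_x$ with $a_{-x}$ in level 0, and $b_x$ with $b_{4-x}$ in level $h$. Then $|S|=6h+2$ and $|T|=8h$.

We claim that no cycle of length at most 4 in $P$ has vertices on both sides. Away from the two ends this holds because $P$ is a subgraph of the triangular grid on a cylinder of circumference 6. The two ends are alike, so consider a cycle through level 0, which is the path $a_0a_1a_2a_3$. The neighbours of these four vertices in level 1 are $\{b_0,b_1\}$, $\{b_2,b_5\}$, $\{b_2,b_5\}$ and $\{b_3,b_4\}$. Moreover $b_2$ and $b_5$ have distance 3 once level 0 is removed. Hence the cycle bounds one tile or two adjacent triangles. By Observation~\ref{obs:cut}, $P^\times$ is 5-connected.

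It remains to transfer the connectivity from $P^\times$ to the constructed graph. Remove a set $X$ of fewer than $\kappa$ vertices, $j$ of them in $T$. Every remaining vertex of $T$ keeps a neighbour in $S$. The ends of an edge of $P^\times$ are adjacent or have a common neighbour in $T\setminus X$, with two exceptions. The diagonals of a square are lost if both of its vertices of $T$ are removed, and a rung is lost if all three vertices of $T$ on its two tiles are removed. If $j\le3$ then at most $j$ edges are lost, so $S\setminus X$ stays connected. If $j=4$ then we have type $D$ and $X\subseteq T$. Then each level is connected, and a remaining vertex of $T$ joins it to the next.
\end{proof}

Independent sets as large as in type $D$ were constructed earlier for minimum degree 5 by Biedl, Bose and Miraftab \cite{BBM}; here we also need the connectivity.

\begin{lemma}\label{lem:tight}
For each entry of Theorem~\ref{thm:main} there are arbitrarily large graphs that satisfy the hypotheses and have no matching of size greater than $f$.
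\end{lemma}
\begin{proof}
For $\delta=5$ and $\kappa=4,5$, use type $D$ itself and set $c=1$. Otherwise we use a graph $F=P^\times$ with a chosen vertex $z$, as follows. Here $c=|V(F)|-1$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(\delta,\kappa)$&type&$P$&pattern of $z$&$c$\\\hline
$(5,3)$&$A$&triangular prism&00101&5\\
$(6,3),(6,4)$&$B,C$&cube&010101&7\\
$(6,5)$&$D$&tetragonal trapezohedron&00101&9\\
$(7,3),(7,4),(7,5)$&$A,C,D$&rhombicuboctahedron&0010101&23
\end{tabular}
\end{center}
The trapezohedron is an 8-cycle with two poles that are joined to alternate vertices. There we choose $z$ on the cycle and delete the diagonal from $z$ to a pole, which leaves that pole with degree 7. In all cases the vertices of $F$ other than $z$ have degree at least $\delta$.

In the first row $F\setminus z=K_5$. The other three polyhedra have no cycle of length at most 5 with vertices on both sides. (This can be seen by inspection. It also follows from Lemma~\ref{lem:disc} below, applied to both sides, and from the bipartiteness of the cube and the trapezohedron.) So $F\setminus z$ is 5-connected in these rows, by Observation~\ref{obs:cut}.

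We replace each $x\in T$ by a copy of $F\setminus z$, drawn in a small disc with the former edges of $z$ leaving the disc. For each crossed edge of $x$, select an uncrossed edge of $z$ and extend it along that edge of $x$. The patterns allow us to select so that the non-empty intervals of unselected edges at $z$ correspond, in cyclic order, to the uncrossed edges of $x$. Extend the edges of each such interval, together with copies of the two selected edges that bound it, along the corresponding edge of $x$. For type $B$, proceed as for the pattern 0101 and omit the extension of one selected edge.

The result is simple and 1-planar. The vertices of $F\setminus z$ have lost no degree. Each uncrossed edge at $T$ was replaced by at least three edges, so all vertices of $S$ have degree at least 7. Each copy of $F\setminus z$ is $\kappa$-connected and is joined to $N(x)$ by $\kappa$ disjoint edges, so the graph is still $\kappa$-connected.

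Finally, $n=|S|+c|T|$ and $\odd(G\setminus S)=|T|$, and in every case $\nu(c+1)=8-g$. Together with $g|T|=8|S|-16$, this gives equality in (\ref{eq:goal}).
\end{proof}

\section{Proving the lower bounds}

The proof in \cite{BW} discards the large components of $G\setminus S$ and applies a bound on independent sets to the vertices that remain. We must show instead that every odd component $C$, whatever its size, uses up at least $8-\nu(|C|+1)$ out of a total of $8|S|-16$ charges. We may ignore the entry $\delta=\kappa=5$, since it follows from the entry $\delta=5$, $\kappa=4$.

\subsection{Tiled discs with a short boundary}

We use the following case of the isoperimetric inequality of Alexandrov; see \cite[\S2.2]{BZ} or \cite{BC}.

\begin{theorem}[Alexandrov]\label{thm:alex}
Let a closed disc with area $A$ and boundary length $\Lambda$ be glued from finitely many geodesic polygons of constant curvature $K\in\{0,1\}$. Let $\omega$ be the sum of $\max\{0,2\pi-\theta(v)\}$ over its interior vertices $v$, where $\theta(v)$ is the total angle at $v$. Then $\Lambda^2\ge2(2\pi-\omega)A-KA^2$.
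\end{theorem}

By Euler's formula, a tiled disc with $L$ boundary edges, $I$ interior vertices, $t$ triangles and $q$ squares satisfies
\begin{equation}\label{eq:units}
t+2q=2I+L-2 .
\end{equation}
In particular $t\equiv L\pmod 2$, and a loop or a cycle of length 2 always encloses a vertex.

The next lemma extends Biedl's result \cite{Bie7} that minimum degree 7 requires 24 vertices. For discs in drawings of simple graphs, Chen and Li \cite[Lemma 3.10]{CL} proved $I+L\ge23$ for $\delta=7$ and $L\le6$ by combinatorial arguments. We need the value 24, and we must allow multiple edges.

\begin{lemma}\label{lem:disc}
Let $\delta\in\{6,7\}$. Consider a tiled disc with $L<\delta$ boundary edges and $I\ge1$ interior vertices, all of weight at least $\delta$.
\begin{enumerate}
\item[(a)] If $L\le5$ then $I+L\ge N_\delta$.
\item[(b)] If $\delta=7$ and $L=6$ then $I\ge17$.
\item[(c)] If $\delta=6$ and $L=3$ then $I\ge6$.
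\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $I=1$. No tile has two corners at the interior vertex, since a side or diagonal joining them would enclose another vertex. So its weight is at most $t+2q=L<\delta$, a contradiction. Hence $I\ge2$ and $t+2q\ge L+2$.

Give the tiles the shape of regular triangles and squares with side $\ell$ on the unit sphere. We measure lengths, angles and areas in degrees, so the sphere has area 720.
\begin{itemize}
\item For $\delta=6$, take $\cos\ell=1/3$, as in the spherical cube. Then $\ell<70.53$. Squares have angle 120 and area 120. Triangles have angle $\arccos(1/4)>60$ and area between 46.5 and 46.6.
\item For $\delta=7$, take $\tan^2(\ell/2)=(2-\sqrt2)/4$, as in the spherical rhombicuboctahedron. Then $\ell<41.89$. The angles are $\theta_4=98.421\ldots$ for squares and $\theta_3=360-3\theta_4=64.736\ldots$ for triangles. The areas are $33.684\ldots$ and $14.210\ldots$, respectively.
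\end{itemize}
Every interior vertex has total angle at least 360. For $\delta=7$ this holds because $\theta_3>\theta_4/2$ and a vertex of odd weight lies in a triangle. So Theorem~\ref{thm:alex} with $K=1$ and $\omega=0$ gives $|A-360|\ge\sqrt{360^2-(L\ell)^2}\ge R_L$, with the following values.
\[
\begin{array}{c|cccccc}
L&1&2&3&4&5&6\\\hline
R_L\text{ for }\delta=6&353&331&291&223&72&\\
R_L\text{ for }\delta=7&357&350&337&318&292&257
\end{array}
\]
We have $A\ge46.5(L+2)$ for $\delta=6$ and $A\ge14.2(L+2)$ for $\delta=7$. This rules out $A\le360-R_L$, and so $A\ge360+R_L$.

Let $\delta=6$. If $I+L\le7$ then $A\le60(12-L)<360+R_L$ by (\ref{eq:units}), which is impossible. If $L=3$ and $I=5$, then $t$ is odd and $A\le600+46.6<651$, which is also impossible.

Let $\delta=7$, so that $A\le16.85(2I+L-2)-2.6t$. If $L=6$ and $I\le16$ then $A<617$, which proves (b). Suppose that $L\le5$ and $I+L\le23$. Then $360+R_L\le16.85(44-L)-2.6t$, which forces $L\in\{1,5\}$ and $t=1$. As $A\ge652$, there are more than 18 squares. Now give the tiles the shape of Euclidean regular polygons with side 1. Only the corners of the triangle can be interior vertices with total angle below $2\pi$, and each falls short by at most $\pi/6$. Theorem~\ref{thm:alex} with $K=0$ gives $25\ge L^2\ge3\pi\cdot18$, a contradiction.
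\end{proof}

For $\delta=6$ and $\kappa=5$ we need one refinement.

\begin{lemma}\label{lem:pentagon}
Consider a tiled disc with boundary $s_1v_1s_2v_2v_3$ and $I\ge1$ interior vertices, in which no cycle of length at most 4 encloses a vertex. If the interior vertices have weight at least 6 and $v_1,v_2,v_3$ have weight at least 4, then $I\ge5$.
\end{lemma}
\begin{proof}
There are no loops, multiple edges or chords of the boundary, since each would give a short cycle around a vertex. So $s_1$ and $s_2$ have weight at least 2. The total weight is $3t+8q=8I+12-t$. It exceeds the sum $6I+16$ of our lower bounds by $2I-4-t$, and each vertex of odd weight contributes at least 1 to this excess. Suppose that $I\le4$. Since $t$ is odd, $t\in\{1,3\}$.

If $t=3$, then exactly one vertex $v$ lies in an odd number of triangles. So the triangles have the form $vab,vbc,vca$ or the form $vab,acd,bcd$. In both cases they contain a $K_4$, and one of its 3-cycles encloses a vertex. This is a contradiction.

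If $t=1$, then $I=4$. The corners of the triangle exceed their lower bounds by 1, and all other bounds are attained. As there is no chord, we may assume that $s_2$ is not in the triangle. So $s_2$ lies in a single square $v_1s_2v_2y$, where $y$ is interior.

Suppose that $s_1$ is not in the triangle either. Then it lies in a single square $v_1s_1v_3x$. By the weight of $v_1$, either $x=y$ or $v_1xy$ is the triangle. So $x,y,v_2,v_3$ span a cycle of length at most 4 around the other interior vertices, a contradiction.

Therefore $s_1$ has weight 3, and the triangle consists of a boundary edge at $s_1$ and an interior vertex of weight 7. Contract this boundary edge, collapse the triangle to an edge, and delete the square at $s_2$. We obtain a tiled disc with $L=4$ and three interior vertices, all of weight 6. This contradicts Lemma~\ref{lem:disc}.
\end{proof}

\subsection{The charging scheme}

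Let $G$ be as in Theorem~\ref{thm:main}, with a fixed 1-planar drawing, and suppose that it has no matching of size $\lfloor n/2\rfloor$.

\step{Step 0: Choose $S$.}
Let $S$ be inclusion-minimal among the sets that maximize $\odd(G\setminus S)-|S|$. There are at least two odd components. Hence
\begin{equation}\label{eq:conn}
|N(X)|\ge\kappa\quad\text{for every non-empty subset $X$ of an odd component.}
\end{equation}
Every vertex of $S$ has neighbours in at least two odd components, since otherwise we could remove it from $S$ without decreasing $\odd(G\setminus S)-|S|$. Delete the even components and all edges within $S$. This changes no neighbourhood of a remaining vertex outside $S$. From now on, \emph{component} means an odd component of $G\setminus S$.

\step{Step 1: Build a tiling.}
Around each crossing draw a 4-cycle of new uncrossed edges through its four ends, and erase the two crossing edges. Add edges until the graph is connected and all other faces have length at most 3. No loop is needed for this: if $v_1,\dots,v_4$ are consecutive corners of a longer face, then planarity rules out that $v_1=v_3$ and $v_2=v_4$. Finally delete one edge from each face of length 2.

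We obtain a loopless tiling $Q$ in which every tile has distinct corners. Both diagonals of each square are edges of $G$, and every edge of $G$ is an edge or a diagonal of $Q$. Each diagonal has an end outside $S$ and so belongs to one component. Call a square \emph{mixed} if its diagonals belong to different components.

A \emph{piece} is the vertex set of a connected component of $Q[C]$, where $C$ is a component. It is \emph{solitary} if it is all of $C$. In a tile that is not a mixed square, corners from the same component lie in the same piece.

A \emph{stub} of a piece $B$ is a corner of a mixed square that lies in $B$. It \emph{leads to} the opposite corner, and it is \emph{inner} if that corner is not in $S$.

\step{Step 2: Distribute charges.}
Each triangle has 4 charges and each square has 8. This makes $8|V(Q)|-16$ in total. They are passed to the pieces as follows.
\begin{itemize}
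\item A tile that meets exactly one component gives everything to its piece.
\item A triangle that meets exactly two components gives 2 to each piece if it has a corner in $S$. Otherwise it gives 4 to the piece that has two corners.
\item A triangle that meets three components gives $4/3$ to each piece.
\item In a mixed square, a stub receives 2 if neither adjacent corner is in $S$. Otherwise it receives 3 if it is inner and 4 if it is not. The square thus gives away $2+2+2+2$, $3+2+3$ or $4+4$.
\end{itemize}
Then each piece $B$ gives up $8|B|$ charges. The pieces now hold at most $8|S|-16$ charges altogether.

\step{Step 3: Count along the boundary.}
Fix a piece $B$, and let $b=|B|$. A face of $Q[B]$ that is not a tile is a \emph{hole}. Let $r\ge1$ be the number of holes. A \emph{spoke} is an edge of $Q$ with exactly one end in $B$.

Walk along the boundary of a hole. Between two consecutive spokes we pass through one tile; call this a \emph{passage}. Its \emph{value} is the charge that $B$ receives there, minus 4 for each edge of $Q[B]$ along it. The possible values are these.
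\begin{center}
\begin{tabular}{l|l|c}
spokes that end in $S$&passage&value\\\hline
both&the spokes have the same end&0\\
&the spokes have different ends&4\\\hline
one&triangle&2\\
&inner stub&3\\
&stub that leads to $S$&4\\\hline
none&triangle that meets two components&0\\
&triangle that meets three components&$4/3$\\
&stub&2
\end{tabular}
\end{center}
Suppose that $Q[B]$ has $e$ edges and that $e'$ of its faces are tiles. A tile of length $j$ has $4j-8$ charges. So $B$ receives the sum of all values plus $8e-8e'$. Since $b-e+e'+r=2$,
\begin{equation}\label{eq:euler}
\text{the charge of $B$ equals the sum of its values plus }8(r-2).
\end{equation}

A \emph{contact} is a maximal run of consecutive spokes that end in $S$ and are separated by passages of value 0. These spokes end at one vertex, the \emph{contact vertex}. A contact cannot close up around its hole, since then its vertex would have neighbours in one component only. So the contacts of a hole cut it into equally many \emph{sectors}.

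Call a stub \emph{weak} if its passage has value 3. Weak stubs are inner and lie at the ends of sectors. By the table, a sector with $m_i$ stubs, $\sigma_i\le2$ weak stubs and $t_i$ triangles that meet three components has total value
\begin{equation}\label{eq:sector}
2m_i+4-\sigma_i+\tfrac43t_i .
\end{equation}
A hole without contacts has total value $2m_i+\frac43t_i$.

Let $u$, $m$ and $\sigma$ be the numbers of contacts, stubs and weak stubs of $B$, and put $d=u+m$. Every edge of $G$ that leaves $B$ ends at a contact vertex or starts at a stub. Thus $d\ge\kappa$ by (\ref{eq:conn}), and $d\ge\kappa+2$ if some stub of $B$ leads back to $B$.

\step{Step 4: Payments between pieces.}
Put $\rho=4/\kappa$. Two consecutive stubs of a solitary piece $Y$ form a \emph{link} if they lead to different vertices of $S$, and between them there is neither a contact nor a triangle that meets three components.

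All spokes between the two stubs then end in one piece $X$. Seen from $X$, the two squares and the triangles between them form a whole sector. This sector has exactly two stubs, and its two contact vertices are the vertices to which the link leads. We let this sector of $X$ \emph{pay} $\rho$ charges to $Y$.

So a sector pays at most once, and only if it has exactly two stubs and lies between two different contact vertices. In particular, pieces with $u\le1$ never pay. Let $\ch(B)$ be the final charge of $B$. We still have
\begin{equation}\label{eq:total}
\sum_B\ch(B)\le8|S|-16 .
\end{equation}
Let $w_i$ be the value of a sector, plus what it receives for its links, minus what it pays. By (\ref{eq:sector}), $w_i\ge4$ if $m_i=0$, $w_i\ge5$ if $m_i=1$, $w_i\ge6-\rho$ if $m_i=2$, and $w_i\ge2m_i+2$ if the sector does not pay. In all cases
\begin{equation}\label{eq:w}
w_i\ge4+(1-\rho/2)m_i .
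\end{equation}

For $r=1$ define the \emph{perimeter} of $B$ as
\[
p=\sum_{\text{sectors}}\Bigl\lfloor\frac{2(m_i+2)}3\Bigr\rfloor\quad\text{if }u\ge1,\qquad p=\Bigl\lfloor\frac{2m}3\Bigr\rfloor\quad\text{if }u=0 .
\]
Note that $2\le p\le d$. Put $\beta=\min\{3-\rho,4-2\rho\}$, which is $\frac43,2,\frac{11}5$ for $\kappa=3,4,5$.

\begin{lemma}\label{lem:basic}
If $r\ge2$ then $\ch(B)\ge6$. If $r=1$ then the following hold.
\begin{enumerate}
\item[(a)] If $u\le1$ then $\ch(B)\ge2d-8$.
\item[(b)] If $u=2$ and $j$ sectors pay, then $\ch(B)\ge2m-\sigma-j\rho$.
\item[(c)] $\ch(B)\ge4u-8+(1-\rho/2)m$.
\item[(d)] $\ch(B)\ge\frac73p-8$, and $\ch(B)\ge\frac52p-8$ if $\kappa\ge4$.
\end{enumerate}
For any $r$, we have $\ch(B)\ge6-\rho$ if $d\ge7$, and $\ch(B)\ge\beta$ if $u\ge2$ and $d\ge5$.
\end{lemma}
\begin{proof}
If $r\ge2$, then (\ref{eq:euler}) gives $\ch(B)\ge8$ for $u\ge2$, and $\ch(B)\ge2d\ge6$ for $u\le1$. Parts (a)--(c) follow from (\ref{eq:euler}), (\ref{eq:sector}) and (\ref{eq:w}).

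For (d), sectors with $0,1,2,3$ stubs contribute $1,2,2,3$ to $p$ and have $w_i\ge4,5,6-\rho,8$. For $m_i\ge4$ we have $2m_i+2\ge\frac53(m_i+2)$. For $u=0$ we have $2m\ge3p$.

The last sentence follows from (a)--(c). Here we use that for $u=2$ we have $\sigma\le\min\{m,4\}$, and both sectors can pay only if $m=4$.
\end{proof}

\subsection{The size of a piece}

\begin{lemma}\label{lem:size}
Let $B$ be a piece.
\begin{enumerate}
\item[(a)] If $d<\delta$, then $b>m$ and $b+u\ge\delta+1$.
\item[(b)] Let $r=1$, $\delta\ge6$, $p<\delta$ and $b\ge2$, and suppose that $u\le2$ or $b\ge4$. Then $b+u\ge N_\delta$ if $p\le5$, and $b\ge17$ if $p=6$.
\item[(c)] Let $r=1$, $\delta=6$ and $d=\kappa$. If $\kappa=3$ then $b+u\ge9$. If $\kappa=5$, and either $u\le1$ or $u=2$ with stubs in both sectors, then $b+u\ge10$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $b\le m$, then some vertex has degree at most $b-1+u+m/b\le d<\delta$. So $b>m$. Some vertex then has no stub, and its degree is at most $b-1+u$.

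(b) We first show that $b>p-u$. This is clear if $u\ge3$, since then $b\ge4$. Otherwise suppose that $2\le b\le p-u\le\delta-1-u$. Each vertex has at least $\delta+1-u-b$ stubs, so $m\ge b(\delta+1-u-b)\ge2(\delta-1-u)$. Since $p$ is a sum of at most two rounded terms,
\[
p\ge\frac{2(m+2u)-4}3\ge\frac{4\delta-8}3>\delta-1,
\]
a contradiction.

Now form a plane multigraph from $Q[B]$, the spokes that end in $S$, and the tiles that meet $B$ and no other component. Each contact gets its own copy of its contact vertex. All faces are tiles, except for one face $\Phi$. The $u$ copies lie on $\Phi$, and every stub sits in a corner of $\Phi$ at a vertex of $B$. The \emph{demand} of such a corner is its number of stubs. For every $v\in B$,
\begin{equation}\label{eq:inv}
\deg_G(v)\le(\text{edge-ends at }v)+(\text{square corners at }v)+(\text{total demand at }v).
\end{equation}
As long as $\Phi$ has length at least 3, apply one of the following moves if possible.
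\begin{itemize}
\item Cut off a corner of demand 0 by a new edge, creating a triangle.
\item Cut off two consecutive corners of demand 1 by a new edge, creating a square.
\end{itemize}
Corners at the $u$ copies are never cut off. Both moves preserve (\ref{eq:inv}).

At the end, either $\Phi$ has length at most 2, or all demands are positive and no two consecutive corners have demand 1. In the latter case a sector keeps at most $\lfloor(2m_i+1)/3\rfloor$ corners, and for $u=0$ at most $\lfloor2m/3\rfloor$ corners remain. In all cases $\Phi$ has length at most $p$.

Since $b>p-u$, some vertex of $B$ is not on $\Phi$. It is an interior vertex of a tiled disc that is bounded by a cycle in the boundary of $\Phi$. This disc has $L\le p$ and $I+L\le b+u$. Its interior vertices lie in $B$, and they have weight at least $\delta$ by (\ref{eq:inv}). Now apply Lemma~\ref{lem:disc}.

(c) By (a), the vertices of $B$ without stubs form a non-empty set $X$. Each vertex of $N(X)$ has a stub or is a contact vertex. By (\ref{eq:conn}), the $d=\kappa$ stubs and contacts therefore belong to $\kappa$ different vertices.

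Repeat the construction of (b), using only the first move. It ends with a tiled disc that is bounded by these $\kappa$ vertices and has $X$ as its set of interior vertices. Thus $b+u=I+\kappa$. For $\kappa=3$ apply Lemma~\ref{lem:disc}(c).

For $\kappa=5$, no cycle of length at most 4 encloses a vertex, because the enclosed vertices would violate (\ref{eq:conn}). A boundary vertex with a stub has weight at least 4 by (\ref{eq:inv}). By assumption, we can label the boundary as in Lemma~\ref{lem:pentagon} so that $v_1,v_2,v_3$ have stubs. Hence $I\ge5$.
\end{proof}

Parts (a) and (b) together give the following, for every $\delta$:
\begin{equation}\label{eq:large}
\text{if $r=1$, $u\le2$, $d<\delta$ and $p\le5$, then }b+u\ge N_\delta .
\end{equation}

\subsection{From charges to matchings}

We now show that every component $C$ holds at least $8-\nu(|C|+1)$ charges. We begin with components that consist of one piece.

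\begin{lemma}\label{lem:one}
If $B$ is solitary, then $\ch(B)+\nu(b+1)\ge8$.
\end{lemma}
\begin{proof}
Note that $b$ is odd. Let $k=|N(B)|\ge\kappa$. Let $m'$ be the number of stubs that lead to $S$, so $m'\ge k-u$. The remaining $j=m-m'$ stubs are inner and lead back to $B$, so $j$ is even.

Let $r\ge2$. If $u\ge2$ then $\ch(B)\ge8$. Otherwise $\ch(B)\ge4u+2m-\sigma$, which is at least 8 unless $u=0$ and $m=3$. In that case $\kappa=3$, and $b\ge7$ by Lemma~\ref{lem:size}(a), so $6+8\nu\ge8$ suffices. From now on let $r=1$.

\step{Bounds for $u\le1$.}
Consider the cyclic sequence of the stubs that lead to $S$. At least $k-u$ of its gaps lie between stubs that lead to different vertices, and at least $k-2u$ of these contain no contact. Each such gap is a link, or contains a passage of value $4/3$, or contains an inner stub of value 2. So it contributes at least $\rho$, and
\begin{equation}\label{eq:low}
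\ch(B)\ge2m'+4u-8+\rho(k-2u)\ge(2+\rho)k+(2-2\rho)u-8 .
\end{equation}

\step{Bounds for $u\ge2$.}
Consider a sector that has $j_i$ inner stubs, and whose other stubs lead to $k_i$ different vertices. If it does not pay, then $w_i\ge4+2k_i+j_i$. If it pays, there are three possibilities.
\begin{itemize}
\item If $j_i=0$, then either $k_i=2$ and the sector is repaid for its own link, or $k_i=1$ and $w_i\ge8-\rho$. Either way $w_i\ge4+2k_i$.
\item If $j_i=1$, then $k_i=1$ and $w_i\ge7-\rho$.
\item If $j_i=2$, then $k_i=0$ and $w_i\ge6-\rho$.
\end{itemize}
Since $\sum k_i\ge k-u$, we obtain
\begin{equation}\label{eq:high}
\ch(B)\ge2k+2u-8+(1-\rho)j .
\end{equation}
If $\kappa=3$ and $u=2$, we also have $\ch(B)\ge2$. Indeed, some sector has $k_i\ge1$, and it has $w_i\ge6$ unless it pays and $j_i=1$. In that case $w_i\ge\frac{17}3$, and the other sector contains an inner stub and so holds at least $\frac{13}3$ by (\ref{eq:w}).

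Together with Lemma~\ref{lem:basic}(c), these bounds show that for $\kappa=3,4,5$, respectively,
\begin{equation}\label{eq:g}
\ch(B)\ge\tfrac43,\,4,\,6\ \text{ always},\qquad \ch(B)\ge4,\,6,\,8\ \text{ if }u\ge3 .
\end{equation}
We now distinguish cases by the size of $B$.
\begin{itemize}
\item Let $b=1$. Then $k\ge\delta$ and $j=0$. By (\ref{eq:low}) and (\ref{eq:high}), $\ch(B)\ge8$ if $\delta\ge6$, and $\ch(B)\ge6$ if $\delta=5$. This suffices, since $\nu\ge1$ for $\delta=5$.

\item Let $b=3$. Each vertex has at least $\delta-2$ neighbours in $S$, so $m'+3u\ge3(\delta-2)$. A sector with $m'_i$ stubs that lead to $S$ has $w_i\ge4+\frac43m_i'$, even if it pays. Hence $\ch(B)\ge4u-8+\frac43m'\ge4\delta-16$, which suffices.

\item If $\delta=5$ and $b\ge5$, or $\delta=6$ and $b\ge9$, or $\delta=7$ and $b\ge23$, then the first half of (\ref{eq:g}) suffices.

\item Let $\delta=7$ and $5\le b\le21$. If $p\ge7$ then $\ch(B)>8$ by Lemma~\ref{lem:basic}(d). Otherwise $b\ge17$ by Lemma~\ref{lem:size}(b), so $\nu(b+1)\ge5,3,\frac32$ for $\kappa=3,4,5$. If $p=6$ then $\ch(B)\ge6,7,7$. If $p\le5$ then $u\ge24-b\ge3$, and (\ref{eq:g}) applies.

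\item Let $\delta=6$ and $b\in\{5,7\}$, so $\nu(b+1)\ge\frac92,3,\frac65$. As before, we are done if $p\ge6$ or $u\ge3$. Otherwise Lemma~\ref{lem:size}(b) gives $b=7$ and $u\in\{1,2\}$. We then need $\ch(B)\ge2,4,\frac{32}5$. For $\kappa=4$ this is (\ref{eq:g}).

Let $\kappa=3$. The case $u=2$ was done above. If $u=1$, then $d\ge4$ by Lemma~\ref{lem:size}(c). So $\ch(B)\ge2d-6-\sigma\ge2$, because $\sigma>0$ forces $d\ge5$.

Let $\kappa=5$. If $u=1$, use (\ref{eq:low}). If $u=2$ and $j\ge2$, use (\ref{eq:high}). If $u=2$, $j=0$ and $m\ge4$, use Lemma~\ref{lem:basic}(b). There remains $u=2$ and $m=3$. By Lemma~\ref{lem:size}(c), the three stubs lie in one sector, so $B$ does not pay. They lead to three different vertices, so each of the two gaps between them contributes at least $\rho$. Hence $\ch(B)\ge6+2\rho$.\qedhere
\end{itemize}
\end{proof}

For components with several pieces, put $\Psi(B)=\ch(B)+2\nu\lceil b/2\rceil$. Call $B$ \emph{poor} if $\Psi(B)<4$.

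\begin{lemma}\label{lem:poor}
If $B$ is poor, then $\delta\le6$, $r=1$, $u=2$, $m\in\{3,4\}$ and $\sigma\ge3$. Some sector of $B$ pays, and no stub of $B$ leads back to $B$. If moreover $\delta=6$ and $m=3$, then $\kappa=5$ and $b\ge6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic} we have $r=1$, $u\le2$ and $d\le6$.

Suppose that $u\le1$, so that $\ch(B)\ge2d-8$. Then $d\le5$. Also $d<\delta$, since $d=\delta=5$ would give $\Psi(B)\ge2+2\nu\ge4$. By (\ref{eq:large}), $\Psi(B)\ge2\kappa-8+\nu N_\delta$. This is at least 4 unless $(\delta,\kappa)=(6,5)$. In that case $b\ge9$ by Lemma~\ref{lem:size}(c), and $\Psi(B)\ge2+10\nu=4$. Hence $u=2$. Since $m\le4$, we have $p\le5$.

If $m\le2$, then $\kappa\le4$, and Lemma~\ref{lem:basic}(b) and (\ref{eq:large}) give
\[
\Psi(B)\ge\min\{1,2-\rho\}+\nu(N_\delta-2)\ge4 .
\]
So $m\in\{3,4\}$ and $\ch(B)\ge\beta$. If $\delta=7$, then (\ref{eq:large}) gives $\Psi(B)\ge\beta+22\nu>4$. So $\delta\le6$. If $\delta=6$ and $m=3$, then $b\ge6$ by (\ref{eq:large}).

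Suppose that $\sigma\le2$ or that no sector pays. If $m=4$, then $\Psi(B)\ge\min\{4,6-2\rho\}+2\nu\ge4$. If $m=3$, then $\ch(B)\ge\min\{3,4-\rho\}$, and the term $2\nu\lceil b/2\rceil$ is at least 2 for $\delta=5$ and at least $6\nu$ for $\delta=6$. Again $\Psi(B)\ge4$. So $\sigma\ge3$ and some sector pays.

If $\kappa=5$, then no stub leads back to $B$, because $d<\kappa+2$. If $\kappa\le4$, then $\beta+4\nu\ge4$, so $b\le2$. This also proves the last claim. For $b=1$ no stub can lead back to $B$. For $b=2$, each vertex needs at least $\delta-3\ge2$ stubs that lead out of $B$, which accounts for all stubs.
\end{proof}

\begin{lemma}\label{lem:several}
If a component $C$ has at least two pieces, then $\sum_{B\subseteq C}\ch(B)+\nu(|C|+1)\ge8$.
\end{lemma}
\begin{proof}
Let $Z$ denote the left-hand side. A poor piece is joined to the rest of $C$ by at least $\sigma\ge3$ edges. So $|C|\ge5$ if $C$ has a poor piece.

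\step{At least three pieces.}
We have $Z=\nu+\sum_B(\ch(B)+\nu|B|)$. A poor piece contributes at least $\beta+\nu\ge2$ to the sum. Any other piece contributes at least $4-\nu\ge2$. So $Z\ge8$ unless all pieces are poor.

If all are poor, then $Z\ge3\beta+6\nu$, which is at least 8 for $\kappa\le4$. Let $\kappa=5$. If all pieces have $m=4$, then $Z\ge3(4-2\rho)+6\nu=\frac{42}5$. Otherwise $|C|\ge7$ by Lemma~\ref{lem:poor}, and $Z\ge3\beta+8\nu=\frac{41}5$.

\step{Two pieces $B$ and $B'$.}
Exactly one of them has odd size, so $Z=\Psi(B)+\Psi(B')$. We may therefore assume that $B$ is poor. Let $m,\sigma$ refer to $B$, and let $u',d'$ refer to $B'$.

All weak stubs of $B$ lead to $B'$. As $\sigma\ge3$, both contacts of $B$ lie next to a weak stub. In the square of that stub, the contact vertex is also adjacent to the corner in $B'$. So both contact vertices of $B$ are contact vertices of $B'$. They are different because $B$ pays, and hence $u'\ge2$.

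The piece $B'$ has at least $\sigma$ stubs that lead to $B$. Its contacts and its other stubs account for all but at most $m-\sigma$ vertices of $N(C)$. Therefore
\[
d'\ge\kappa+2\sigma-m\ge5 .
\]
If $d'\ge7$, then Lemma~\ref{lem:basic} gives $Z\ge\beta+(6-\rho)+6\nu>8$. Otherwise $\kappa\le4$ and $\sigma=3$, and Lemma~\ref{lem:basic} gives $\ch(B')\ge\beta$. For $\delta=5$ we get $Z\ge2\beta+6\nu>8$. For $\delta=6$ we have $m=4$ by Lemma~\ref{lem:poor}, so $Z\ge(5-2\rho)+\beta+6\nu$. This equals $\frac{49}6$ for $\kappa=3$ and 8 for $\kappa=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has no matching of size $\lfloor n/2\rfloor$, and let $S$ be as in Step~0. Sum Lemmas~\ref{lem:one} and~\ref{lem:several} over all odd components, which together have at most $n-|S|$ vertices. With (\ref{eq:total}) this gives
\[
(8-\nu)\odd(G\setminus S)-\nu(n-|S|)\le8|S|-16 .
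\]
This is (\ref{eq:goal}), so $G$ has a matching of size at least $f$ by Theorem~\ref{thm:TB}.
\end{proof}

\section{Graphs of connectivity two}

The connectivity must be at least 3 for the bounds of \cite{BW,HOD,CL} to improve. For $\delta\in\{5,6,7\}$ these bounds can be written as $\frac{(N-2)n+N}{2(N-1)}$ with $N=N_\delta$.

\begin{lemma}
For $\delta\in\{5,6,7\}$ and $N=N_\delta$, there are arbitrarily large simple 2-connected 1-planar graphs with minimum degree at least $\delta$ and no matching of size greater than $\bigl\lceil\frac{(N-2)n+N}{2(N-1)}\bigr\rceil$.
\end{lemma}
\begin{proof}
Let $F=P^\times$, where $P$ is the triangular prism, the cube or the rhombicuboctahedron, and let $z$ be a vertex of $F$. Draw $j\ge7$ copies of $F\setminus z$ side by side between two vertices $s$ and $s'$. In each copy, split the former edges of $z$ into two non-empty intervals, and extend one interval to $s$ and the other to $s'$.

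The graph is 2-connected and has $n=2+j(N-1)$ vertices. Removing $s$ and $s'$ leaves $j$ odd components, so every matching has size at most $\frac{j(N-2)}2+2$. On the other hand $\frac{(N-2)n+N}{2(N-1)}=\frac{j(N-2)}2+\frac{3N-4}{2N-2}$, and the last fraction lies strictly between 1 and 2.
\end{proof}

\section{Open problems}

Our proof finds no matching by itself. Biedl and Klute \cite{BK} showed that for minimum degree 3 the tight bound is reached by every matching without short augmenting paths. Can matchings of the sizes in Theorem~\ref{thm:main} be found in linear time?

The proof of Lemma~\ref{lem:disc} is geometric, and it would be interesting to have an equally short combinatorial one. Finally, what are the tight bounds for graphs drawn with at most one crossing per edge on other surfaces, and for 2-planar graphs of given minimum degree?

\end{document}
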